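# On the threshold for three-term progressions with random differences in von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using nonpositively curved triangle complexes, we show that the conjecture of Frantzikinakis, Lesigne and Wierdl on random differences fails in finite von Neumann algebras, and does so at polynomial density. Counting three-term progressions in this setting requires $\Omega(N^{1/3})$ random differences, while $N^{1/2+o(1)}$ suffice. The proof rests on an interpolation theorem: three-term correlations can be prescribed freely on every Sidon set.

## 1. Introduction

Every set of integers of positive density contains arithmetic progressions of all lengths, by the theorem of Szemerédi [18]. Furstenberg [17] recast this as a statement about multiple recurrence, and so made it natural to ask which sparse sets of common differences are enough.

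For random differences, Frantzikinakis, Lesigne and Wierdl [16] conjectured that very few are needed: a random subset of $[N]$ of size $\omega(\log N)$ should work for each fixed length $k$. Bourgain [5] proved this for $k=2$. For $k=3$, a Cauchy–Schwarz argument gives the bound $N^{1/2+o(1)}$ [10, 15]. The connection with locally decodable codes [8] lowers this to $N^{1/3+o(1)}$ [1]. Briët and Castro-Silva [7] obtained $N^{1-2/k+o(1)}$ for all $k$, which Dahia [11] improved for large $k$. Lower bounds are much smaller. In $\mathbb F_p^n$ more than logarithmically many differences are needed [2, 3], but the bounds there are still polylogarithmic in the order of the group.

Multiple recurrence also has a noncommutative formulation. A *tracial algebra* is a von Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$. A *system* is a tracial algebra together with a trace-preserving automorphism $T$. The system is *mixing* if $\tau(a\,T^nb)\to\tau(a)\tau(b)$ for all $a,b\in\mathcal M$. Commutative systems are the measure-preserving systems of ergodic theory.

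Austin, Eisner and Tao [4] showed that part of the three-term theory survives without commutativity. In an ergodic system the averages of $\tau(a\,T^na\,T^{2n}a)$ converge. If $a$ is positive and nonzero, these numbers also have positive real part for a set of $n$ of positive density. For four terms, convergence can fail.

We show that neither three-term statement passes to sparse random sets. For $0<\alpha<1$, let $R_\alpha\subseteq\mathbb N$ contain each $n$ independently with probability $n^{-\alpha}$. The commutative conjecture predicts that $R_\alpha$ behaves like $\mathbb N$ for all such $\alpha$.

**Theorem 1.1.** *For each fixed $\alpha$, the following hold almost surely.*

(i) *If $\alpha>2/3$, there are a mixing system, a positive invertible element $a$ with $\tau(a)=1$, and a constant $c>0$ such that, for all $n\ge1$,*
$$\tau(a\,T^na\,T^{2n}a)=\begin{cases}-c&\text{if }n\in R_\alpha,\\ 1&\text{if }n\notin R_\alpha.\end{cases}$$
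*There are also a mixing system and a positive element $a$ for which the averages of $\tau(a\,T^na\,T^{2n}a)$ over $R_\alpha\cap[N]$ diverge.*

(ii) *If $\alpha<1/2$, then for every system and all $a_0,a_1,a_2\in\mathcal M$, the averages of $\tau(a_0\,T^na_1\,T^{2n}a_2)$ over $R_\alpha\cap[N]$ converge whenever the averages over $[N]$ do, and the limits agree.*

For the finite version, let $G$ be an additive group of odd order $N\ge3$. Given maps $f_0,f_1,f_2$ from $G$ to the unit ball of a tracial algebra, put
$$\Lambda_d(f)=\mathbb E_{x\in G}\,\tau\big(f_0(x)f_1(x+d)f_2(x+2d)\big).$$
When all three maps are the indicator function of a set, this is the normalized count of its progressions with difference $d$. For $D=(d_1,\dots,d_m)\in G^m$, define
$$\operatorname{disc}(D)=\sup_f\big|\mathbb E_{i\in[m]}\Lambda_{d_i}(f)-\mathbb E_{d\in G}\Lambda_d(f)\big|,$$
where the supremum runs over all tracial algebras and all such maps.

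**Theorem 1.2.** *There is an absolute constant $C$ such that a uniformly random $D\in G^m$ satisfies*
$$1-\frac{2m^3}{N}\le\mathbb E\operatorname{disc}(D)\le C\Big(\frac{N\log N}{m^2}\Big)^{1/4}.$$

The new statements are Theorem 1.1(i) and the lower bound in Theorem 1.2. To our knowledge, they give the first polynomial lower bounds for three-term progressions with random differences at constant accuracy. The other halves follow by checking that the argument of [10, 15] needs only the cyclicity of the trace. It follows that no argument valid in all tracial algebras can reach the conjectured threshold.

Both lower bounds come from the next result. A set $S$ is *Sidon* if $a+b=c+d$ with $a,b,c,d\in S$ forces $\{a,b\}=\{c,d\}$.

**Theorem 1.3.** *Let $G$ be $\mathbb Z$ or a finite additive group of odd order. Let $S\subseteq G$ be a nonempty Sidon set, and let $\sigma$ be any map from $S$ to the unit circle. Then there are a tracial algebra, a trace-preserving action $(T^x)_{x\in G}$ and unitaries $u_0,u_1,u_2$ such that*
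$$\tau(u_0\,T^du_1\,T^{2d}u_2)=\begin{cases}\sigma(d)&\text{if }d\in S,\\0&\text{if }d\notin S.\end{cases}$$
*Conversely, suppose $G$ is finite of odd order and $S\subseteq G$ is any set. If every map $S\to\{-1,1\}$ has the form $d\mapsto\Lambda_d(f)$, then $S$ is Sidon.*

These results have two limitations. They do not improve any bound for sets of integers, and they leave the noncommutative exponent undetermined between $1/3$ and $1/2$.

The closest earlier work is [4], from which we take two ideas: encoding progressions as relations of a group, which is done there for four terms, and using tensor powers to turn a small phase into a sign. Triangle complexes whose links come from difference sets are familiar from the theory of $\widetilde A_2$-buildings [9, 14].

## 2. Preliminaries

### 2.1. Notation

We write $\mathbb T$ for the unit circle and $e(\theta)=e^{2\pi i\theta}$. The notation $X\ll Y$ means that $X\le CY$ for a constant $C$, which may depend on $\alpha$ where that parameter is present.

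In a tracial algebra we set $\|a\|_2=\tau(a^*a)^{1/2}$. The completion in this norm is a Hilbert space $L^2(\tau)$, on which trace-preserving automorphisms act unitarily. A finite tensor product of mixing systems is mixing, as one sees on elementary tensors and then by density in $L^2(\tau)$.

### 2.2. Traces on groups

We use the following standard form of the Gelfand–Naimark–Segal construction.

**Proposition 2.1.** *Let $F$ be a countable group. Let $\varphi:F\to\mathbb C$ be positive definite and invariant under conjugation, with $\varphi(1)=1$. Then there are a tracial algebra $(\mathcal M,\tau)$ and a homomorphism $\pi$ from $F$ to its unitary group such that $\tau\circ\pi=\varphi$ and the span of $\pi(F)$ is dense in $L^2(\tau)$. Every automorphism of $F$ that preserves $\varphi$ induces a trace-preserving automorphism of $\mathcal M$.*

### 2.3. Triangle complexes

Let $X$ be a connected two-dimensional complex made by gluing equilateral Euclidean triangles of side $1$ along edges. The *link* of a vertex $v$ is a graph with one node for each end of an edge at $v$. It has one arc for each corner of a triangle at $v$, joining the two ends that form the corner.

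The next statement combines the link condition, the Cartan–Hadamard theorem and the basic properties of CAT(0) spaces [6, Chapters I.7, II.1, II.4 and II.5].

**Theorem 2.2.** *Suppose that no link of $X$ has a cycle of length less than $6$. Then the universal cover $\widetilde X$, with its length metric, is a CAT(0) space. In particular:*

(a) *$\widetilde X$ is contractible.*

(b) *Any two points are joined by a unique geodesic, and every edge is a geodesic.*

(c) *The angles of a geodesic triangle are at most those of the Euclidean triangle with the same side lengths.*

(d) *Two edges at a vertex meet at angle $\min\{\pi,\ell\pi/3\}$, where $\ell$ is their distance in the link.*

## 3. The main argument

In Sections 3.1–3.3 we fix $G$, $S$ and $\sigma$ as in the first part of Theorem 1.3.

### 3.1. Turning progressions into relations

Let $F$ be the free group on the letters $s_j(x)$, where $j\in\{0,1,2\}$ and $x\in G$. Let $K$ be the normal subgroup generated by the *relators*
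$$r(x,d)=s_0(x)\,s_1(x+d)\,s_2(x+2d),\qquad x\in G,\ d\in S.$$
The rule $T^ys_j(x)=s_j(x+y)$ defines an action of $G$ on $F$. It permutes the relators and therefore preserves $K$.

Let $X$ be the presentation complex. It has one vertex, a loop for each letter, and a triangle attached along each relator. We say that the triangle attached along $r(x,d)$, and each of its lifts, has *difference* $d$. The one-skeleton of $\widetilde X$ is the Cayley graph of $F/K$.

**Lemma 1 (Girth).** *The link of $X$ has no cycle of length less than $6$.*

*Proof.* The relator $r(x,d)$ contributes three arcs. They join

- the end of $s_0(x)$ to the start of $s_1(x+d)$,
- the end of $s_1(x+d)$ to the start of $s_2(x+2d)$,
- the end of $s_2(x+2d)$ to the start of $s_0(x)$.

The link is thus a disjoint union of three bipartite graphs. Each has two copies of $G$ as its sides, and joins $y$ to $y+\lambda d$ for $d\in S$, where $\lambda$ is $1$, $1$ and $-2$ respectively.

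Multiplication by $\lambda$ is injective on $G$, so there are no repeated arcs. A cycle of length $4$ would give $a,b,c,d\in S$ with $\lambda(a-b+c-d)=0$ and $a\notin\{b,d\}$. This is impossible because $S$ is Sidon. Bipartite graphs have no odd cycles. $\square$

Theorem 2.2 therefore applies to $X$. Its first consequence is that the relators create no further short relations.

**Lemma 2 (Short words).** *A nonempty reduced word of length at most $3$ that lies in $K$ is a cyclic rotation of a relator or of the inverse of a relator.*

*Proof.* Such a word traces a closed edge path in $\widetilde X$ without backtracking. By Theorem 2.2(b), an edge has distinct endpoints, and distinct edges cannot have the same pair of endpoints. So the word has length $3$, and the path is a geodesic triangle with sides of length $1$.

By (c), its first two edges meet at an angle of at most $\pi/3$. They are distinct, so by (d) they are adjacent in the link. They are therefore two sides of a triangle of $\widetilde X$. The third side of that triangle has the same endpoints as the third edge of the path, so the two coincide. Hence the path is the boundary of a triangle of $\widetilde X$. $\square$

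### 3.2. Twisting the relations

We next show that the relators can be given arbitrary phases without inconsistency.

**Lemma 3 (Phases).** *There is a homomorphism $\chi:K\to\mathbb T$ with $\chi(r(x,d))=\sigma(d)$ for all $x\in G$ and $d\in S$. It is invariant under conjugation by $F$ and under the action of $G$.*

*Proof.* A word $w\in K$ traces a closed path from the base vertex of $\widetilde X$, and so defines an integral one-cycle $z(w)$. We have $z(ww')=z(w)+z(w')$.

Since $\widetilde X$ is contractible and two-dimensional, the boundary map from two-chains to one-cycles is an isomorphism. Orient each triangle by its relator, and write
$$z(w)=\partial\sum_\Delta n_\Delta(w)\,\Delta .$$
The integers $n_\Delta(w)$ are unique, and all but finitely many vanish. With $d(\Delta)$ the difference of $\Delta$, define
$$\chi(w)=\prod_\Delta\sigma(d(\Delta))^{n_\Delta(w)}.$$
By uniqueness, $\chi$ is a homomorphism with the required values on the relators.

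Conjugating $w$ moves $z(w)$ by a deck transformation. Applying $T^y$ moves it by the lift of the cellular map $T^y:X\to X$ that fixes the base vertex. Both maps preserve the orientation and the difference of every triangle, so neither changes $\chi(w)$. $\square$

Define $\varphi:F\to\mathbb C$ to equal $\chi$ on $K$ and to vanish elsewhere. It is invariant under conjugation and under $G$.

To check that $\varphi$ is positive definite, take $w_1,\dots,w_n\in F$ and $c_1,\dots,c_n\in\mathbb C$. Write $w_i=v_ik_i$, where $k_i\in K$ and $v_i$ belongs to a fixed set of coset representatives. Then
$$\sum_{i,j}\overline{c_i}c_j\,\varphi(w_i^{-1}w_j)=\sum_v\Big|\sum_{i:\,v_i=v}c_i\chi(k_i)\Big|^2\ge0.$$

Apply Proposition 2.1 and set $u_j=\pi(s_j(0))$. For every $d\in G$,
$$\tau(u_0\,T^du_1\,T^{2d}u_2)=\varphi\big(s_0(0)s_1(d)s_2(2d)\big).$$
If $d\in S$, this equals $\sigma(d)$. If $d\notin S$, the word lies outside $K$ by Lemma 2, and the value is $0$. This proves the first part of Theorem 1.3.

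### 3.3. Passing to one positive element

For recurrence we need the same positive element in all three positions.

**Lemma 4.** *Suppose that $G=\mathbb Z$ and $S\subseteq\mathbb N$. Then the system constructed above is mixing. The element*
$$a=1+\frac18\sum_{j=0}^2(u_j+u_j^*)$$
*satisfies $a\ge1/4$ and $\tau(a)=1$. For all $n\ge1$,*
$$\tau(a\,T^na\,T^{2n}a)=\begin{cases}1+\sigma(n)/512&\text{if }n\in S,\\1&\text{if }n\notin S.\end{cases}$$

*Proof.* We first show that, for $n\ne0$, the automorphism $T^n$ fixes no nontrivial element of $F/K$. Lift $T^n$ to the isometry of $\widetilde X$ that fixes the base vertex. If this lift fixed a second vertex, it would fix every point of the unique geodesic between the two. Then $T^n$ would fix a point of $X$ inside an open edge or an open triangle. This is impossible, since $T^n$ shifts the index $x$ of every such cell.

Now let $w,w'\in F$. If $w'\in K$, then $\varphi(w\,T^nw')=\varphi(w)\varphi(w')$ for all $n$. If $w'\notin K$, the elements $T^nw'$ are distinct modulo $K$. In that case $\varphi(w\,T^nw')=0=\varphi(w)\varphi(w')$ for all but at most one $n$. Mixing follows because the span of $\pi(F)$ is dense in $L^2(\tau)$.

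The bound $a\ge1/4$ follows from the triangle inequality, and $\tau(a)=1$ follows from Lemma 2.

Expanding $a\,T^na\,T^{2n}a$ gives terms $8^{-\ell}\pi(w_0w_1w_2)$. Here $w_i$ is either empty or of the form $s_j(in)^{\pm1}$, and $\ell$ counts the nonempty factors. The positions $0,n,2n$ are distinct, so each of these words is reduced.

By Lemma 2, a nonempty word contributes to the trace only if it is a rotation of some $r(x,d)$ or of its inverse. Since $d>0$, only $r(x,d)$ itself, among those six words, has its positions in increasing order. The only possible nonempty contribution is therefore $r(0,n)$. It is present exactly when $n\in S$, and it then contributes $8^{-3}\sigma(n)$. $\square$

### 3.4. Splitting a random set into Sidon sets

The next lemma uses the disjoint-solutions argument familiar from random additive bases [12].

**Lemma 5.** *If $\alpha>2/3$, then almost surely $R_\alpha$ is a finite union of Sidon sets.*

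*Proof.* Let $\mathcal Q_n$ be the family of sets $\{b,c,d\}\subseteq[n-1]$ with $n+b=c+d$, where $c=d$ is allowed. In any such solution $b\notin\{c,d\}$. Taking $c\le d$, we have $d>n/2$, and $d$ is determined by $b$ and $c$. The expected number of members of $\mathcal Q_n$ contained in $R_\alpha$ is thus
$$\mu_n\le(n/2)^{-\alpha}\bigg[\Big(\sum_{b<n}b^{-\alpha}\Big)^2+\sum_{b<n}b^{-\alpha}\bigg]\ll n^{2-3\alpha}.$$

Fix an integer $t$ with $t(3\alpha-2)>1$. By independence, the probability that $R_\alpha$ contains $t$ pairwise disjoint members of $\mathcal Q_n$ is at most $\mu_n^t$. This is summable in $n$, so almost surely the event occurs for only finitely many $n$.

For each $n$, choose a maximal disjoint family of members of $\mathcal Q_n$ contained in $R_\alpha$, and let $B_n$ be its union. Then $B_n$ meets every member of $\mathcal Q_n$ contained in $R_\alpha$. Almost surely, $B=\sup_n|B_n|$ is finite.

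Color the elements of $R_\alpha$ in increasing order with $B+1$ colors, giving $n$ a color not used on $B_n$. In a nontrivial solution of $a+b=c+d$, the largest entry $n$ occurs exactly once, and the other entries form a member of $\mathcal Q_n$. If the solution lies in $R_\alpha$, one of those entries is in $B_n$ and has a different color from $n$. So every color class is Sidon. $\square$

### 3.5. Applying the Cauchy–Schwarz inequality

We turn to the upper bound, which adapts [10, 15]. The random partition in the proof is used as in [1, 7]. Let $G$ be finite of odd order $N\ge 3$. For $D\in G^m$, put
$$W(D)=\mathbb E_{\varepsilon\in\{-1,1\}^m}\sup_f\Big|\sum_{i=1}^m\varepsilon_i\Lambda_{d_i}(f)\Big|.$$

**Lemma 6.** *Every $D\in G^m$ satisfies $W(D)^2\ll m\sqrt{N\log N}$.*

*Proof.* For $h\in G$, define the contractions
$$P_h(y)=f_1(y)^*f_1(y+h),\qquad Q_h(y)=f_2(y+2h)f_2(y)^*, \tag{1}$$
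and let $c_h(b)=\mathbb E_y\,\tau(P_h(y)Q_h(y+b))$. By Cauchy–Schwarz and the cyclicity of the trace,
$$\Big|\sum_i\varepsilon_i\Lambda_{d_i}(f)\Big|^2\le\mathbb E_x\Big\|\sum_i\varepsilon_if_1(x+d_i)f_2(x+2d_i)\Big\|_2^2\le m+\Big|\sum_{i\ne j}\varepsilon_i\varepsilon_j\,c_{d_i-d_j}(d_j)\Big|.$$

Expanding in the characters $\xi$ of $G$ gives
$$c_h(b)=\sum_\xi\tau\big(\widehat{P_h}(\overline\xi)\,\widehat{Q_h}(\xi)\big)\,\xi(b).$$
By Cauchy–Schwarz and Parseval's identity in $L^2(\tau)$, the absolute values of these coefficients sum to at most $1$.

Let $L$ be a uniformly random subset of $[m]$. For $i\neq j$, the event that $i\in L$ and $j\notin L$ has probability $1/4$. So, uniformly in $f$, the off-diagonal sum has absolute value at most
$$4\,\mathbb E_L\sum_h\max_\xi\Big|\sum_{i\in L}\varepsilon_i\,\xi(d_i)\,Y_{i,h}\Big|,\qquad\text{where }Y_{i,h}=\sum_{j\notin L:\ d_j=d_i-h}\varepsilon_j.$$

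Condition on $L$ and on the signs outside $L$. Hoeffding's inequality and a union bound over the $N$ characters show that the expected maximum is $\ll(\log N\sum_{i\in L}Y_{i,h}^2)^{1/2}$.

Let $\rho(h)$ be the number of pairs $(i,j)$ with $d_i-d_j=h$. Then $\mathbb E\sum_{i\in L}Y_{i,h}^2\le\rho(h)$ and $\sum_h\rho(h)=m^2$. Jensen's inequality and Cauchy–Schwarz now give
$$W(D)^2\ll m+\sqrt{\log N}\sum_h\sqrt{\rho(h)}\ll m\sqrt{N\log N}.\qquad\square$$

### 3.6. Finishing the proofs

*Proof of the converse in Theorem 1.3.* Suppose that $\Lambda_d(f)=\sigma(d)\in\{-1,1\}$ for all $d\in S$. Each trace in the average defining $\Lambda_d(f)$ has modulus at most $1$, so each equals $\sigma(d)$.

A contraction $v$ with $\tau(v)=\pm1$ equals $\pm1$, since $\|v\mp1\|_2^2\le0$. Hence $f_0(x)f_1(x+d)f_2(x+2d)$ and its cyclic rotations all equal $\sigma(d)$. Each factor then has a contractive inverse, and so is unitary.

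If $b$ and $b+h$ both lie in $S$, we can eliminate $f_0(x)$ between the two identities. In the notation of (1), this gives
$$P_h(y)Q_h(y+b)=\sigma(b)\sigma(b+h)\qquad\text{for all }y\in G.$$

If $S$ is not Sidon, there are $h\ne0$ and $b\ne b'$ with $b,\,b+h,\,b',\,b'+h\in S$. Then $Q_h(y+b)=\omega\,Q_h(y+b')$ for all $y$, where $\omega$ is the product of the four signs. Iterating $N$ times gives $\omega^N=1$. Since $N$ is odd, $\omega=1$.

As $2h\ne0$, at most one of the equalities $b+h=b'$ and $b'+h=b$ holds. So one of the four elements occurs exactly once. The sign pattern that equals $-1$ only at that element has $\omega=-1$, and cannot be realized. $\square$

*Proof of Theorem 1.2.* Call $(i,j,k,l)\in[m]^4$ *bad* if $d_i+d_j=d_k+d_l$ and the multisets $\{i,j\}$ and $\{k,l\}$ differ. When they differ, some variable has coefficient $\pm1$ or $\pm2$ in this equation. Since $N$ is odd, the equation then holds with probability $1/N$.

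Delete one index from each bad quadruple, and let $I$ be the set of remaining indices. Then $\mathbb E|I|\ge m-m^4/N$, and $S=\{d_i:i\in I\}$ is Sidon.

If $S$ is nonempty, apply Theorem 1.3 with $\sigma=1$ and put $f_j(x)=T^xu_j$. Then $\Lambda_d(f)=1_S(d)$, so
$$\operatorname{disc}(D)\ge\frac{|I|}{m}-\frac mN .$$
This inequality is trivial when $S$ is empty. Taking expectations gives the lower bound.

For the upper bound, the standard symmetrization argument (as in [7, Lemma 1]) gives $\mathbb E\operatorname{disc}(D)\le\frac2m\,\mathbb E\,W(D)$. Lemma 6 completes the proof. $\square$

*Proof of Theorem 1.1(i).* By Lemma 5, we may assume that $R_\alpha$ is infinite and is partitioned into finitely many nonempty Sidon sets. Let $\sigma:R_\alpha\to\mathbb T$ be arbitrary.

Apply Lemma 4 to each part, and take the tensor product of the resulting systems and elements. Each $n$ lies in at most one part. We obtain a mixing system and a positive invertible element $a$ of trace $1$ such that, for $n\ge1$,
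$$\tau(a\,T^na\,T^{2n}a)=\begin{cases}1+\sigma(n)/512&\text{if }n\in R_\alpha,\\1&\text{if }n\notin R_\alpha.\end{cases} \tag{2}$$

Since $\pi/2000<\arcsin(1/512)$, there is $\zeta\in\mathbb T$ such that $1+\zeta/512$ has argument $\pi/2000$. Take $\sigma$ to be constantly $\zeta$, and pass to the $2000$th tensor power. This raises both values in (2) to the power $2000$. The first becomes a negative real number and the second remains $1$.

For divergence, let $\sigma$ take the values $1$ and $-1$ alternately on consecutive blocks of $R_\alpha$ of rapidly increasing size. The averages of (2) over $R_\alpha\cap[N]$ then have both $1+1/512$ and $1-1/512$ as limit points. $\square$

*Proof of Theorem 1.1(ii).* We may assume that $a_0,a_1,a_2$ are contractions. Let $\nu(n)=1_{R_\alpha}(n)-n^{-\alpha}$ for $n\in[N]$, and let $\nu(n)=0$ otherwise. Put $P_h=a_1^*\,T^ha_1$ and $Q_h=(T^{2h}a_2)\,a_2^*$. The computation in Lemma 6 and the spectral theorem for $T$ on $L^2(\tau)$ give
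$$\begin{aligned}\Big|\sum_n\nu(n)\,\tau(a_0\,T^na_1\,T^{2n}a_2)\Big|^2&\le\sum_{|h|<N}\sum_b\nu(b+h)\nu(b)\,\tau(P_h\,T^bQ_h)\\&\le\sum_{|h|<N}\sup_\theta\Big|\sum_b\nu(b+h)\nu(b)\,e(b\theta)\Big|.\end{aligned} \tag{3}$$
The last expression does not depend on the system.

Almost surely $|R_\alpha\cap[N]|\sim\sum_{n\le N}n^{-\alpha}$, which has order $N^{1-\alpha}$. So the term $h=0$ is $\ll N^{1-\alpha}$. The terms for $h$ and $-h$ are equal.

For $h\ge1$, split the sum over $b$ according to the parity of $\lfloor b/h\rfloor$. Within each part, the variables $\nu(b+h)\nu(b)$ are independent, have mean zero and are bounded by $1$. Their variances sum to at most $\sum_{b\le N}b^{-2\alpha}\ll N^{1-2\alpha}$.

By Bernstein's inequality, for fixed $h$ and $\theta$ the sum is $\ll\sqrt{N^{1-2\alpha}\log N}$ with probability $1-O(N^{-5})$. Take a union bound over $h$ and over $N^2$ equally spaced values of $\theta$. Passing from these values to all $\theta$ costs $O(1)$, since the derivative in $\theta$ is $O(N^2)$.

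By the Borel–Cantelli lemma, almost surely (3) is
$$\ll N^{3/2-\alpha}\sqrt{\log N}=o(N^{2-2\alpha})$$
for all large $N$. The averages over $R_\alpha\cap[N]$ therefore differ by $o(1)$ from the averages over $[N]$ with weights $n^{-\alpha}$. By partial summation, the weighted averages converge to the limit of the unweighted ones whenever that limit exists. $\square$

## 4. Discussion

We close with some remarks on the reach of these results and on the directions proposed in [7].

- **Worst-case differences.** Here the exponent is exactly $1/2$. For odd $N$, the group $\mathbb Z/N\mathbb Z$ contains a Sidon set of size $m\gg\sqrt N$ [13], and Theorem 1.3 gives $W(D)=m$ for this set. By Lemma 6, $W(D)=o(m)$ for every $D$ once $m=\omega(\sqrt{N\log N})$.

- **The gap for random differences.** We expect the exponent to be $1/2$ in this case too, but have not proved it. Beyond $m=N^{1/3}$, a typical difference lies in many additive quadruples. The link then has many cycles of length $4$, and Theorem 2.2 no longer applies. The upper bound $N^{1/3+o(1)}$ of [1, 7] does not close the gap, because its proof reorders products of function values.

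- **Matrices.** We do not know whether the lower bound in Theorem 1.2 holds for matrix algebras with their normalized traces. It would hold if the algebras of Section 3.2 embedded in tracial ultraproducts of matrix algebras.

- **Permutation tensors.** Briët and Castro-Silva ask for the best $C(N)$ in the inequality
$$\mathbb E_\varepsilon\Big\|\sum_i\varepsilon_iA_i\Big\|\le C(N)\Big(\sum_i\|A_i\|^2\Big)^{1/2}$$
for permutation tensors $A_i$, normed as trilinear forms on $\ell_3^N$. Their bound $N^{1/3+o(1)}$ corresponds to $C(N)=N^{1/6+o(1)}$. In this norm the exponent $1/6$ cannot be lowered. For $i\in\mathbb Z/N\mathbb Z$, let $A_i(x,y,z)=\sum_jx_jy_{j+i}z_{j+i}$, which has norm $1$. Take $y=z=1_{\{0\}}$ and $x_{-i}=\varepsilon_iN^{-1/3}$. Then $\sum_i\varepsilon_iA_i(x,y,z)=N^{2/3}$, so $C(N)\ge N^{1/6}$. A polynomial improvement by this route must therefore use a different norm or a smaller class of tensors.
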